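\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{Ribbon Concordances to Composite Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a link is ribbon concordant to a connected sum of two links, each with more than one component. We show that it is itself a connected sum, with its components distributed in the same way. For knots, we show that a ribbon predecessor of $K_1\#\cdots\#K_m$ splits as $J_1\#\cdots\#J_m$ with $\Delta_{J_i}$ dividing $\Delta_{K_i}$, under a condition on the roots of the Alexander polynomials. The condition is vacuous when the two ends of the concordance have the same Alexander polynomial. Both results follow from the fact that spherical homology classes descend along ribbon rational homology cobordisms.
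\end{abstract}

\maketitle

\section{Introduction}

A smooth concordance in $S^3\times I$ from a link $L_-$ to a link $L_+$ is \emph{ribbon} if the height function on it is Morse and has no local maxima. We then write $L_-\leq L_+$ and call $L_-$ a \emph{predecessor} of $L_+$. Gordon introduced this relation in \cite{Gordon}, and Agol proved in \cite{Agol} that it is a partial order on knots. For links, and for examples of links that are minimal in this order, see Dunkerley \cite{Dunkerley}. A predecessor is expected to be the simpler of the two. For instance, if $J\leq K$ are knots then $\Delta_J$ divides $\Delta_K$ by Gilmer \cite{Gilmer}, and $g(J)\leq g(K)$ by Zemke \cite{Zemke}.

One may therefore ask which decompositions of a link are inherited by its predecessors. Gujral and Levine proved in \cite{GL}, using Khovanov homology, that every predecessor of a split link is split. Hom and Park study the predecessors of cable knots in \cite{HomPark}, and show that the non-trivial predecessors of a fibred cable are prime. For connected sums, the results that we know of need either a fibration or a single band. For fibred knots one can compress the monodromy, as in the work of Miyazaki \cite{Miyazaki} and of Agol and Ren \cite{AgolRen}. Band sums that yield composite links were analysed by Eudave-Mu\~noz \cite{EM}. The difficulty in general is that decomposing spheres can disappear, as $L\leq L\#R$ for every link $L$ and every ribbon knot $R$.

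In this paper we show that a decomposing sphere never disappears if there is a whole component of the link on each side of it.

\begin{thm}\label{thm: links}
Let $L_+=L_A\#L_B$ be a connected sum of links along a component $C$. Let $A$ and $B$ be the sets of the remaining components of $L_A$ and $L_B$. If $L_-\leq L_+$, then $L_-=L_A'\#L_B'$, where the sum is along the component corresponding to $C$, and the remaining components of $L_A'$ and $L_B'$ correspond to $A$ and $B$ respectively. In particular, a prime link is never ribbon concordant to a connected sum of two links that both have more than one component.
\end{thm}

When $C$ is unknotted this determines the predecessors of the sum.

\begin{cor}\label{cor: links}
Suppose in addition that $C$ is unknotted. Then the predecessors of $L_A\#L_B$ are exactly the links $L_A'\#L_B'$ with $L_A'\leq L_A$ and $L_B'\leq L_B$. Hence $L_A\#L_B$ is minimal if and only if $L_A$ and $L_B$ are.
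\end{cor}

For knots, the Alexander module takes the place of the extra components.

\begin{thm}\label{thm: knots}
Let $J\leq K=K_1\#\cdots\#K_m$ be knots. Suppose that no root of $\Delta_K/\Delta_J$ has a positive power in the subgroup of $\mathbb{C}^\times$ generated by the roots of $\Delta_J$. Then there are knots $J_1,\ldots,J_m$, possibly trivial, such that
\begin{equation*}
J=J_1\#\cdots\#J_m\qquad\text{and}\qquad \Delta_{J_i}\mid\Delta_{K_i}\ \text{ for all } i.
\end{equation*}
In particular, if $\Delta_J=\Delta_K$ then there is such a decomposition with $\Delta_{J_i}=\Delta_{K_i}$ for all $i$.
\end{thm}

The hypothesis can often be checked from $K$ alone.

\begin{cor}\label{cor: knots}
Let $K_1,\ldots,K_m$ be knots whose Alexander polynomials are non-trivial, irreducible and distinct. Then every predecessor of $K_1\#\cdots\#K_m$ has the form $J_1\#\cdots\#J_m$ with $\Delta_{J_i}=\Delta_{K_i}$. In particular, it has at least $m$ prime summands.
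\end{cor}

Unlike Theorem \ref{thm: links}, Theorem \ref{thm: knots} is not a complete answer. We do not prove that $J_i\leq K_i$, and we have not been able to remove the condition on the roots. This leaves the following question.

\begin{ques}
If $J$ is a prime knot and $J\leq K_1\#K_2$, must $\Delta_J$ divide $\Delta_{K_1}$ or $\Delta_{K_2}$?
\end{ques}

Both theorems are proved by passing to a branched cover in which a lift of the decomposing sphere is non-zero in homology. We then apply the next result, whose terms are defined in Sections \ref{sec: ribbon} and \ref{sec: spherical}.

\begin{thm}\label{thm: spherical}
Let $W$ be a ribbon $\Q$-homology cobordism from $Y_-$ to $Y_+$. Then the map $H_2(\pi_1Y_-;\Z)\to H_2(\pi_1W;\Z)$ is injective. Further, every spherical class in $H_2(Y_+;\Z)$ is homologous in $W$ to a spherical class in $H_2(Y_-;\Z)$.
\end{thm}

The proof extends representations over $W$ using the theorem of Gerstenhaber and Rothaus \cite{GR}. That method is due to Gordon \cite{Gordon}, and was developed for compact Lie groups by Daemi, Lidman, Vela-Vick and Wong \cite{DLVW}. We apply it to projective representations. The principle that a flat projective bundle obstructs spheres is familiar from the gauge-theoretic approach to Property R. Twisted Heegaard Floer homology also detects non-separating spheres \cite{Ni}, but we will not need it.

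\subsection{Organisation}

Section \ref{sec: ribbon} fixes our conventions and describes the covers of a ribbon concordance that we use. In Section \ref{sec: spherical} we prove Theorem \ref{thm: spherical} and deduce a splitting theorem for closed 3-manifolds. Section \ref{sec: branched} relates spheres in branched covers to decompositions of links. Theorems \ref{thm: links} and \ref{thm: knots} and their corollaries are proved in Section \ref{sec: proofs}.

\section{Ribbon Cobordisms and Their Covers}\label{sec: ribbon}

All manifolds are smooth and oriented, and homology has integer coefficients unless we say otherwise. The components of a link carry labels, which isotopies and concordances are required to preserve. We write $\Lambda=\Z[t^{\pm1}]$ and consider Alexander polynomials up to units of $\Lambda$.

\begin{defn}
A \emph{marked link} is a link in $S^3$ with one distinguished component. The connected sum of two marked links is taken along the marked components, and the resulting component is marked.
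\end{defn}

This operation is associative, and the unknot $U$ is a unit for it. It is also commutative, because one summand can be shrunk and slid along the marked component through the other. If $L'$ is marked and $L''$ is not, then their split union can be written as
\begin{equation}\label{eq: split}
L'\sqcup L''=L'\#(U\sqcup L''),
\end{equation}
where $U$ is the marked component of the second summand.

\begin{defn}
Let $Y_-$ and $Y_+$ be compact connected 3-manifolds with empty or toroidal boundary. A \emph{ribbon cobordism} $W$ from $Y_-$ to $Y_+$ is a cobordism obtained from $Y_-\times I$ by attaching 1-handles and 2-handles away from $\partial Y_-\times I$. For a ring $R$, it is a \emph{ribbon $R$-homology cobordism} if also $H_*(W,Y_-;R)=0$.
\end{defn}

The chain complex of $(W,Y_-)$ is a single integer matrix, from the 2-handles to the 1-handles. So $W$ is a ribbon $\Q$-homology cobordism exactly when this matrix is square and non-singular. In that case
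\begin{equation}\label{eq: relative}
H_2(W,Y_-;\Z)=0\qquad\text{and}\qquad H_*(W,Y_+;\Q)=0,
\end{equation}
the second by duality. A ribbon $\F_p$-homology cobordism is a ribbon $\Q$-homology cobordism. Turning the handles upside down shows that $\pi_1Y_+\to\pi_1W$ is surjective. Finally, the exterior of a ribbon concordance is a ribbon $\Z$-homology cobordism, with a 1-handle for each minimum and a 2-handle for each saddle \cite{Gordon}.

The next lemma is the usual argument for covers of prime degree, as in \cite{CG}.

\begin{lem}\label{lem: covers}
Let $W$ be a ribbon cobordism and let $\chi\colon\pi_1W\to\Z/n$ be surjective on $\pi_1Y_-$. Then the associated cover $W^\chi$ is a ribbon cobordism from $Y_-^\chi$ to $Y_+^\chi$. If $n=p$ is prime and $W$ is a ribbon $\F_p$-homology cobordism, then so is $W^\chi$.
\end{lem}

\begin{proof}
Both ends of the cover are connected, and the handles lift. In the second case the relative chain complex of the cover is a square matrix over $\F_p[\Z/p]$. It is invertible modulo the augmentation ideal. As this ideal is nilpotent, the matrix is invertible.
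\end{proof}

\begin{defn}
Let $L$ be a marked link with marked component $C$, and let $X(L)$ be the exterior of its unmarked components. For $n\geq2$, let $\Sigma_n(L)$ be the $n$-fold cyclic cover of $X(L)$, branched along $C$, that is determined by the linking number with $C$.
\end{defn}

For a knot this is the usual closed branched cover. Given a ribbon concordance $\mathcal{C}$ from $L_-$ to $L_+$, take the corresponding $n$-fold cover of its exterior and glue in $D^2\times S^1\times I$ over the marked annulus. The result $\Sigma_n(\mathcal{C})$ is a ribbon cobordism from $\Sigma_n(L_-)$ to $\Sigma_n(L_+)$ with an action of $\Z/n$. The gluing does not change the relative chain complex. So by Lemma \ref{lem: covers}, $\Sigma_2(\mathcal{C})$ is a ribbon $\F_2$-homology cobordism.

For a knot $K$, let $\mathcal{A}(K)$ denote its Alexander module. Recall that it has a square presentation matrix over $\Lambda$ with determinant $\Delta_K$, and that
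\begin{equation}\label{eq: branched homology}
H_1(\Sigma_n(K))\cong\mathcal{A}(K)/(t^n-1)\mathcal{A}(K).
\end{equation}
The first claim of the following lemma is Gilmer's \cite{Gilmer}.

\begin{lem}\label{lem: knot covers}
Let $\mathcal{C}$ be a ribbon concordance of knots from $J$ to $K$. Then $\Delta_J$ divides $\Delta_K$. If $\Delta_K/\Delta_J$ is coprime to $t^n-1$ in $\F_p[t^{\pm1}]$, then $\Sigma_n(\mathcal{C})$ is a ribbon $\F_p$-homology cobordism.
\end{lem}

\begin{proof}
Let $W$ be the exterior of $\mathcal{C}$. The relative chain complex of its infinite cyclic cover is a square matrix $M$ over $\Lambda$, and $f=\det M$ satisfies $f(1)=\pm1$. So $M$ is injective, and there is an exact sequence
\begin{equation*}
0\to\mathcal{A}(J)\to H_1(W;\Lambda)\to\operatorname{coker}M\to0.
\end{equation*}
Hence $H_1(W;\Lambda)$ has order $\Delta_Jf$. It is a quotient of $\mathcal{A}(K)$, because the group of $K$ surjects onto $\pi_1W$. Therefore $\Delta_Jf$ divides $\Delta_K$. Under the second hypothesis $f$ is then a unit in $\F_p[t]/(t^n-1)$. So $M$ is invertible over this ring, and over this ring it is the relative chain complex of $\Sigma_n(\mathcal{C})$ with coefficients in $\F_p$.
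\end{proof}

\section{Spherical Classes}\label{sec: spherical}

For a connected CW complex $X$, a class in $H_2(X)$ is \emph{spherical} if it is in the image of the Hurewicz map. By Hopf's exact sequence
\begin{equation}\label{eq: hopf}
\pi_2(X)\to H_2(X)\to H_2(\pi_1X)\to0,
\end{equation}
the spherical classes are those that vanish in the homology of the fundamental group.

\subsection{Projective Representations}

We start by recalling the two results on which Theorem \ref{thm: spherical} depends.

\begin{thm}[Gerstenhaber--Rothaus \cite{GR}]\label{thm: GR}
Let $H$ be a compact connected Lie group, and let $w_1,\ldots,w_k$ be words in variables $x_1,\ldots,x_k$ with coefficients in $H$. If the matrix of exponent sums of the $x_j$ in the $w_i$ is non-singular, then the equations $w_1=\cdots=w_k=1$ have a solution in $H$.
\end{thm}

\begin{thm}\label{thm: good}
Let $G$ be the fundamental group of a compact 3-manifold and let $m\geq1$. Then every class in $H^2(G;\Z/m)$ is pulled back from a finite quotient of $G$.
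\end{thm}

The second is a special case of the fact that 3-manifold groups are good in the sense of Serre. This was proved by Cavendish \cite{Cavendish}, building on Wilton and Zalesskii \cite{WZ} and on the work of Agol and Wise, see \cite[Chapter 5]{AFW}.

Below we regard $PU(N)$ as a discrete group whenever we take its homology or cohomology.

\begin{lem}\label{lem: projective}
Let $G$ be the fundamental group of a compact 3-manifold and let $z\in H_2(G)$ be non-zero. Then there is a homomorphism $\rho\colon G\to PU(N)$, for some $N$, with $\rho_*z\neq0$.
\end{lem}

\begin{proof}
By \eqref{eq: hopf} the group $H_2(G)$ is finitely generated. So there is an $m$ and a homomorphism $H_2(G)\to\Z/m$ that is non-zero on $z$. By the universal coefficient theorem it is given by evaluating a class $c\in H^2(G;\Z/m)$. Theorem \ref{thm: good} gives a finite quotient $\phi\colon G\to Q$ and a class $\bar c\in H^2(Q;\Z/m)$ with $c=\phi^*\bar c$.

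Let $E$ be the central extension of $Q$ by $\Z/m$ with class $\bar c$, and let $\iota\colon\Z/m\to U(1)$ be injective. Inducing $\iota$ up to $E$ gives a unitary representation of dimension $N=|Q|$, in which $\Z/m$ acts by the scalars $\iota$. This is a map of central extensions from $\Z/m\to E\to Q$ to $U(1)\to U(N)\to PU(N)$. Let $\bar\rho\colon Q\to PU(N)$ be the map on quotients, and let $e\in H^2(PU(N);U(1))$ be the class of the second extension. Then $\bar\rho^*e=\iota_*\bar c$. For $\rho=\bar\rho\circ\phi$ we get
\begin{equation*}
\langle e,\rho_*z\rangle=\iota(\langle c,z\rangle)\neq1.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: spherical}]
Write $G=\pi_1Y_-$. The handles give a presentation
\begin{equation*}
\pi_1W=\big(G*\langle x_1,\ldots,x_k\rangle\big)/\langle\!\langle r_1,\ldots,r_k\rangle\!\rangle.
\end{equation*}
Its matrix of exponent sums is the boundary map of the chain complex of $(W,Y_-)$, and so is non-singular. Let $z\in H_2(G)$ be non-zero and choose $\rho$ as in Lemma \ref{lem: projective}. Apply $\rho$ to the coefficients of the $r_i$. As $PU(N)$ is a compact connected Lie group, Theorem \ref{thm: GR} solves the resulting equations, and so $\rho$ extends to $\pi_1W$. Since $\rho_*z\neq0$, the image of $z$ in $H_2(\pi_1W)$ is non-zero. This proves the first claim.

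Now let $s_+\in H_2(Y_+)$ be spherical. By \eqref{eq: relative} there is a class $s_-\in H_2(Y_-)$ with the same image in $H_2(W)$. That image is spherical, so it vanishes in $H_2(\pi_1W)$. By the first claim $s_-$ vanishes in $H_2(G)$, and by \eqref{eq: hopf} it is spherical.
\end{proof}

\subsection{Connected Sums of Closed 3-Manifolds}

The sphere in a connected sum of closed manifolds is null-homologous, so Theorem \ref{thm: spherical} says nothing about it directly. We apply the theorem to covers of prime degree instead. We regard the first cohomology of a summand as a subspace of that of the sum, using the map that collapses the other summands.

\begin{prop}\label{prop: closed}
Let $W$ be a ribbon $\F_p$-homology cobordism between closed 3-manifolds
\begin{equation*}
Y_-=P_1\#\cdots\#P_r\qquad\text{and}\qquad Y_+=Y_1\#\cdots\#Y_m,
\end{equation*}
where $\pi_2(P_j)=0$ for all $j$. Identify $H^1(Y_\pm;\F_p)$ with $H^1(W;\F_p)$ by restriction. Then there is a partition $\{1,\ldots,r\}=I_1\sqcup\cdots\sqcup I_m$, with empty parts allowed, such that for all $i$,
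\begin{equation*}
H^1(Y_i;\F_p)=\bigoplus_{j\in I_i}H^1(P_j;\F_p).
\end{equation*}
\end{prop}

\begin{proof}
Write $V_j=H^1(P_j;\F_p)$ and $U_i=H^1(Y_i;\F_p)$. We claim that every non-zero $\chi\in V_j$ lies in one of the $U_i$. By Lemma \ref{lem: covers}, $W^\chi$ is a ribbon $\Q$-homology cobordism.

Its lower end $Y_-^\chi$ is the connected sum of the $p$-fold cover $P_j^\chi$ and of $p$ copies of each $P_l$ with $l\neq j$. All of these summands have trivial $\pi_2$. The collapse maps identify $H_2(Y_-^\chi)$ with the direct sum of the second homology groups of the summands, and they send spherical classes to spherical classes. Hence $Y_-^\chi$ has no non-zero spherical class.

Suppose that $\chi$ lies in no $U_i$. Then we can write $Y_+=Z_1\#Z_2$ with $\chi$ non-zero on both summands. The preimage in $Y_+^\chi$ of each punctured $Z_i$ is connected, while the sphere between them lifts to $p\geq2$ spheres. So each lift is non-separating, and is non-zero in $H_2(Y_+^\chi;\Q)$. By \eqref{eq: relative} it is non-zero in $H_2(W^\chi;\Q)$. Theorem \ref{thm: spherical} now gives a non-zero spherical class in $Y_-^\chi$. This contradiction proves the claim.

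The sum of non-zero elements of two different $U_i$ lies in no $U_i$. So the claim implies that each $V_j$ is contained in a single $U_i$. Put $j$ in $I_i$ for such an $i$, choosing arbitrarily if $V_j=0$. Then $\bigoplus_{j\in I_i}V_j\subseteq U_i$ for all $i$. Equality holds because $\bigoplus_jV_j=\bigoplus_iU_i$.
\end{proof}

\section{Spheres in Branched Covers}\label{sec: branched}

To return from a branched cover to the link we use the equivariant sphere theorem of Meeks and Yau \cite{MY}, see also \cite{Dunwoody}.

\begin{thm}\label{thm: equivariant}
Let a finite group act smoothly on a compact connected orientable 3-manifold $Y$ with empty or toroidal boundary. Then there is a finite invariant family of disjoint embedded 2-spheres in the interior of $Y$ that generates $\pi_2(Y)$ as a $\pi_1(Y)$-module.
\end{thm}

\begin{lem}\label{lem: project}
Let $L$ be a marked link with marked component $C$, and let $n\geq2$. There are disjoint embedded spheres $S_1,\ldots,S_r$ in the interior of $X(L)$, each meeting $C$ transversely in zero or two points, such that the components of their preimages generate $\pi_2(\Sigma_n(L))$ as a module over the fundamental group.
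\end{lem}

\begin{proof}
Apply Theorem \ref{thm: equivariant} to the deck group $\Z/n$. If some element preserves a sphere of the family and exchanges its sides, replace the orbit of that sphere by the boundary of a thin invariant neighbourhood of it. We may thus assume that the stabiliser of each sphere $S$ preserves its sides, and hence its orientation.

The branch locus is fixed by all of $\Z/n$, and the action is free elsewhere. If the stabiliser of $S$ is trivial, then $S$ is disjoint from its translates. So it misses the branch locus and embeds in $X(L)\setminus C$. Otherwise the stabiliser acts on $S$ as a rotation group, with two fixed points. These lie on the branch locus, which meets $S$ transversely there, and so the stabiliser is all of $\Z/n$. The image of $S$ is then a sphere meeting $C$ in two points.
\end{proof}

The following consequence is well known, see \cite{Plotnick}.

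\begin{cor}\label{cor: prime}
If $P$ is a prime knot, then $\pi_2(\Sigma_n(P))=0$ for all $n\geq2$.
\end{cor}

\begin{proof}
Each $S_j$ bounds a ball that is disjoint from $P$ or meets it in an unknotted arc. The preimage of such a ball is a union of balls.
\end{proof}

For a set $A$ of unmarked components of $L$, let $T_A\subseteq\partial X(L)$ be the union of the corresponding boundary tori. Let $t_A\in H_2(\Sigma_2(L))$ be the class of the full preimage of $T_A$, with the boundary orientation.

\begin{prop}\label{prop: criterion}
Let $A\sqcup B$ be a partition of the unmarked components of a marked link $L$. Then $t_A$ is spherical if and only if $L=L_A\#L_B$, for marked links $L_A$ and $L_B$ with unmarked components $A$ and $B$ respectively.
\end{prop}

\begin{proof}
Suppose that $L=L_A\#L_B$. The decomposing sphere meets $C$ twice, so its preimage is a sphere. This preimage and that of $T_A$ together bound a submanifold of $\Sigma_2(L)$. Hence $t_A$ is spherical.

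Conversely, suppose that $t_A$ is spherical, and take $S_1,\ldots,S_r$ as in Lemma \ref{lem: project}. Then $t_A$ is an integer combination of the components of their preimages. Projecting to $X(L)$ gives integers $a_j$ with
\begin{equation}\label{eq: projected}
2[T_A]=a_1[S_1]+\cdots+a_r[S_r]\in H_2(X(L)).
\end{equation}
Say that a family of disjoint spheres is \emph{pure} if no component of its complement in $S^3$ contains both a member of $A$ and a member of $B$. If our family were not pure, there would be a properly embedded arc in $X(L)$ from $T_A$ to $T_B$ that misses every $S_j$. This arc pairs to $\pm2$ with the left side of \eqref{eq: projected} and to $0$ with the right side. So the family is pure.

We now show by induction on $r$ that a marked link with a pure family of $r$ such spheres has the required decomposition. If $r=0$, then $A$ or $B$ is empty and we use $L=L\#U$. Otherwise cut along $S_1$. If $S_1$ meets $C$, this writes $L$ as a connected sum of two marked links. If it does not, then $L$ is a split union, which is again such a sum by \eqref{eq: split}. In both cases the remaining spheres form a pure family for each summand. Decompose each summand by induction. Then use associativity and commutativity to collect the factors that contain $A$ and those that contain $B$.
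\end{proof}

\section{Predecessors of Connected Sums}\label{sec: proofs}

\subsection{Proof of the Theorem for Links}

\begin{proof}[Proof of Theorem \ref{thm: links}]
Mark the component $C$ of $L_+$ and the corresponding component of $L_-$, and let $\mathcal{C}$ be the ribbon concordance. Then $W=\Sigma_2(\mathcal{C})$ is a ribbon $\F_2$-homology cobordism, and so a ribbon $\Q$-homology cobordism. Let $t_A^\pm\in H_2(\Sigma_2(L_\pm))$ be the classes defined above. They are homologous in $W$, through the part of $\partial W$ that lies over the annuli labelled by $A$.

By Proposition \ref{prop: criterion} the class $t_A^+$ is spherical. By Theorem \ref{thm: spherical} it is homologous in $W$ to a spherical class $s\in H_2(\Sigma_2(L_-))$. The map $H_2(\Sigma_2(L_-))\to H_2(W)$ is injective, because $W$ has no 3-handles. Hence $t_A^-=s$ is spherical, and Proposition \ref{prop: criterion} gives the decomposition of $L_-$.
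\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: links}]
Let $L_-\leq L_A\#L_B$, and write $L_-=L_A'\#L_B'$ using Theorem \ref{thm: links}. The only predecessor of the unknot is the unknot \cite{Gordon}. So the marked components of $L_A$, $L_B$, $L_A'$ and $L_B'$ are all summands of unknots, and hence are unknotted. Forgetting the annuli labelled by $B$ therefore leaves a ribbon concordance from $L_A'$ to $L_A$. In the same way $L_B'\leq L_B$.

Conversely, suppose that $L_A'\leq L_A$ and $L_B'\leq L_B$. As there are no maxima, each marked annulus contains an arc from bottom to top along which the height increases. Summing the two concordances along these arcs shows that $L_A'\#L_B'\leq L_A\#L_B$.

It follows at once that the sum of two minimal links is minimal. If the sum is minimal and $L_A'\leq L_A$, then $L_A'\#L_B=L_A\#L_B$, and forgetting $B$ gives $L_A'=L_A$. The same argument applies to $L_B$.
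\end{proof}

\subsection{Proof of the Theorem for Knots}

We need a branched cover whose homology modulo $p$ sees all of $\Delta_J$ and none of $\Delta_K/\Delta_J$. It is provided by a standard combination of Kummer theory and the Chebotarev density theorem.

\begin{lem}\label{lem: primes}
Let $d,g\in\Lambda$ be non-zero, and let $\Gamma\subseteq\mathbb{C}^\times$ be the subgroup generated by the roots of $d$. Suppose that no root of $g$ has a positive power in $\Gamma$. Then for infinitely many primes $p$ there is an $n\geq2$ such that, in $\F_p[t^{\pm1}]$, the polynomial $t^n-1$ is divisible by $d$ and coprime to $g$.
\end{lem}

\begin{proof}
We may assume that $d$ and $g$ are polynomials with non-zero constant terms. Let $F$ be the splitting field of $dg$. Choose a finite set $S$ of primes of $F$ such that all roots of $dg$ lie in the group $E$ of $S$-units. This group is finitely generated, and each root of $g$ is non-zero in $(E/\Gamma)\otimes\Q$. So there is a homomorphism $\psi\colon E\to\Z$ that vanishes on $\Gamma$ and on no root of $g$. Choose a prime $\ell$ that does not divide $\psi(\beta)$ for any root $\beta$ of $g$. Let $\zeta$ be a primitive $\ell$-th root of unity, and put $F'=F(\zeta)$.

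The degree $[F':F]$ is coprime to $\ell$. Taking norms, an element of $E$ that is an $\ell$-th power in $F'$ is an $\ell$-th power in $F$, and hence in $E$. By Kummer theory,
\begin{equation*}
\operatorname{Gal}\big(F'(E^{1/\ell})/F'\big)\cong\operatorname{Hom}(E,\langle\zeta\rangle).
\end{equation*}
By the Chebotarev density theorem, infinitely many primes $\mathfrak{p}$ of $F'$ have Frobenius element $u\mapsto\zeta^{\psi(u)}$. Discard those that lie over $S$, or divide $\ell$ or the leading coefficient of $dg$. For each remaining $\mathfrak{p}$, let $q$ be the order of its residue field, let $p$ be the characteristic, and put $n_0=(q-1)/\ell$. Then
\begin{equation*}
u^{n_0}\equiv\zeta^{\psi(u)}\pmod{\mathfrak{p}}\qquad\text{for all }u\in E.
\end{equation*}
So modulo $\mathfrak{p}$, every root of $d$ is a root of $t^{n_0}-1$ and no root of $g$ is. Take $n=n_0p^a$ with $p^a\geq\max\{2,\deg d\}$. As $t^n-1=(t^{n_0}-1)^{p^a}$ in $\F_p[t]$, this $n$ has the required properties.
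\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: knots}]
We may assume that $J$ is non-trivial, with prime decomposition $J=P_1\#\cdots\#P_r$. Let $p$ and $n$ be given by Lemma \ref{lem: primes} for $d=\Delta_J$ and $g=\Delta_K/\Delta_J$. By Lemma \ref{lem: knot covers}, the $n$-fold branched cover of the concordance is a ribbon $\F_p$-homology cobordism from
\begin{equation*}
\Sigma_n(P_1)\#\cdots\#\Sigma_n(P_r)\qquad\text{to}\qquad\Sigma_n(K_1)\#\cdots\#\Sigma_n(K_m).
\end{equation*}
By Corollary \ref{cor: prime} we can apply Proposition \ref{prop: closed}. Let $I_1,\ldots,I_m$ be the resulting partition, and let $J_i$ be the connected sum of the $P_j$ with $j\in I_i$. The restriction maps and the collapse maps commute with the deck transformations. So after dualising we have isomorphisms of $\F_p[t^{\pm1}]$-modules
\begin{equation}\label{eq: summands}
H_1(\Sigma_n(J_i);\F_p)\cong H_1(\Sigma_n(K_i);\F_p).
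\end{equation}

The polynomial $\Delta_J$ annihilates $\mathcal{A}(J_i)$, and modulo $p$ it divides $t^n-1$. So by \eqref{eq: branched homology}, the left side of \eqref{eq: summands} is $\mathcal{A}(J_i)\otimes\F_p$, and the right side is a quotient of $\mathcal{A}(K_i)\otimes\F_p$. Comparing orders shows that $\Delta_{J_i}$ divides $\Delta_{K_i}$ in $\F_p[t^{\pm1}]$.

There are only finitely many partitions, so one of them occurs for infinitely many $p$. For this partition, the remainder on dividing $\Delta_{K_i}$ by $\Delta_{J_i}$ over $\Q$ vanishes modulo infinitely many primes, and so is zero. Since $\Delta_{J_i}(1)=\pm1$, Gauss's lemma shows that $\Delta_{J_i}$ divides $\Delta_{K_i}$ in $\Lambda$.

Finally, if $\Delta_J=\Delta_K$ then the hypothesis is vacuous. In this case $\prod_i\Delta_{J_i}=\prod_i\Delta_{K_i}$, which forces $\Delta_{J_i}=\Delta_{K_i}$ for all $i$.
\end{proof}

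\begin{proof}[Proof of Corollary \ref{cor: knots}]
Let $J\leq K=K_1\#\cdots\#K_m$. By Fox and Milnor \cite{FM}, $\Delta_J\Delta_K=h(t)h(t^{-1})$ for some $h\in\Lambda$. So every symmetric irreducible polynomial has even multiplicity in $\Delta_J\Delta_K$. Each $\Delta_{K_i}$ has multiplicity one in $\Delta_K$, and therefore divides $\Delta_J$. As $\Delta_J$ divides $\Delta_K$, the two are equal and Theorem \ref{thm: knots} applies.
\end{proof}

We finish with a case in which the Alexander polynomial is allowed to drop.

\begin{exa}
Let $K_1$ and $K_2$ be any knots with
\begin{equation*}
\Delta_{K_1}=(t^2-t+1)(2t-1)(t-2)\qquad\text{and}\qquad\Delta_{K_2}=t^2-3t+1,
\end{equation*}
and let $J\leq K=K_1\#K_2$. As in the previous proof, $\Delta_J$ is divisible by both $t^2-t+1$ and $t^2-3t+1$. Since $\Delta_J$ is symmetric, $\Delta_K/\Delta_J$ is either $1$ or $(2t-1)(t-2)$. In the second case the roots of $\Delta_J$ are algebraic units, while no positive power of $2$ or $\frac12$ is one. So Theorem \ref{thm: knots} applies in both cases. As $\Delta_J$ divides neither $\Delta_{K_1}$ nor $\Delta_{K_2}$, the knot $J$ is composite.
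\end{exa}

\end{document}
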